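\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\B{\mathcal B}
\def\Av{\mathsf{Av}}
\def\one{\mathbf 1}
\def\eps{\varepsilon}

\title[The Kamae--Weiss theorem via ground states]{Ground states and a short proof of the Kamae--Weiss theorem for amenable semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Amenable semigroup, normality-preserving set, deterministic set, ground state}
\subjclass[2020]{37B10, 37A35, 43A07}

\begin{document}

\begin{abstract}
Bergelson, Downarowicz and Vandehey extended the Kamae--Weiss characterization of normality-preserving sets to an arbitrary F\o lner sequence in a countable cancellative amenable semigroup. We give a short, self-contained proof of their theorem. Given a non-deterministic set, we obtain a normal element biased along that set by minimizing a sum of local functions. No tilings, lifting of generic points or embedding in a group are needed. We also give a short proof of their characterization of determinism by subexponential complexity.
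\end{abstract}

\maketitle

\section{Introduction}

Which sets of positions can be selected from every normal sequence without spoiling its normality? For subsets of $\N$ of positive lower density, Weiss \cite{W1} and Kamae \cite{Ka} showed that these are exactly the deterministic sets, that is, the sets whose indicator functions generate only measures of entropy zero. Bergelson, Downarowicz and Vandehey \cite{BDV} generalized this to any F\o lner sequence $\F$ in any countable cancellative amenable semigroup. The purpose of this note is to simplify their proof.

The difficult part is to find, for a non-deterministic set $A$, an $\F$-normal element which is biased along $A$. One cannot simply choose it at random: the F\o lner sets may grow so slowly that almost no element is $\F$-normal. Even the existence of $\F$-normal elements was obtained in \cite{BDM} with the help of tilings. The construction in \cite{BDV} follows Kamae's plan and has three stages. First, a positive entropy measure generated by $A$ is joined non-trivially with the Bernoulli measure. Next, the joining is realized by a quasi-generic pair of points, using the tilings of \cite{DHZ}. Finally, the second point is modified to a normal one, using another tiling adapted to $\F$. The last two stages are carried out in a group containing the semigroup. Lifting theorems of this kind have since been proved for single transformations with weak specification \cite{DW,D}.

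Here is what we do instead.

\smallskip
$\bullet$ We assign to each site an energy, equal to a penalty for looking non-normal near that site minus a reward for showing a chosen symbol on $A$. We take a \emph{ground state}, an element whose energy cannot be lowered by a finite modification. Up to a boundary term, it does at least as well as any competitor on every finite window. Overlaps between windows therefore cause no difficulty, and we can average over all translates of one window instead of tiling. The resulting inequality gives both normality and bias. This proves the main theorem of \cite{BDV} (Theorem \ref{main} below) in full generality, using only compactness and the basic properties of Shannon entropy.

\smallskip
$\bullet$ In an independent final section we reprove the second main result of \cite{BDV}, which identifies $\F$-determinism with subexponential complexity. Shearer's inequality takes the place of tilings and tile-entropy.

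\smallskip
Several ingredients are borrowed. That determinism implies normality preservation is deduced from disjointness \cite{Fu}, as in \cite{W1,BDV}. Lemma \ref{coupling} is a finite, quantitative variant of the couplings in \cite[Lemma 3.1]{Ka} and \cite[Section 5.1]{BDV}; see also \cite[Lemma 6.4]{KKLR}. The principle that ground states minimize mean energy is classical in statistical mechanics (see \cite[Appendix B]{EFS} and \cite[Appendix A]{M}), and Lemma \ref{ground} adapts its usual proof to site-dependent energies. The penalties of Lemma \ref{penalty} resemble the integral tests of algorithmic randomness, and singling out an ergodic measure by an optimization problem is familiar from \cite{J}. What appears to be new is the use of a ground state to construct the biased normal element. We bypass the lifting theorems of \cite{BDV} and do not reprove them.

\section{Preliminaries}

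\subsection{F\o lner sequences}
Let $G$ be an infinite countable cancellative semigroup. Following the convention of \cite{BDV}, we assume that $G$ has a unit $e$, adjoining one if necessary. We fix a \emph{F\o lner sequence} $\F=(F_n)_{n\in\N}$, that is, a sequence of nonempty finite sets with $|gF_n\triangle F_n|=o(|F_n|)$ for every $g\in G$. For finite nonempty $K$ we have $|K|\le|KF_n|=(1+o(1))|F_n|$, so $|F_n|\to\infty$. The \emph{lower} and \emph{upper $\F$-densities} of $A\subset G$ are the lower and upper limits of $|F_n\cap A|/|F_n|$.

By cancellativity, left and right multiplications are injective. In particular, for finite $K$ and any $g\in G$,
\begin{equation}\label{overlap}
|\{g'\in G: Kg'\cap Kg\ne\emptyset\}|\le|K|^2.
\end{equation}

\subsection{Shifts, generic points, entropy}
Fix a finite alphabet $\Lambda$ with $|\Lambda|\ge2$. The semigroup acts on $\Lambda^G$ by $(gy)(h)=y(hg)$, and each map $y\mapsto gy$ is onto. The cylinder of a block $B\in\Lambda^K$, with $K$ finite, is $[B]=\{y:y|_K=B\}$. For $a\in\Lambda$ we write $[a]=\{y:y(e)=a\}$. A real function on $\Lambda^G$ is \emph{local} if it depends on finitely many coordinates. For finite nonempty $F\subset G$ we put
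\[
\Av_Ff(y)=\frac1{|F|}\sum_{g\in F}f(gy).
\]
Let $\M(y)$ be the set of weak* accumulation points of the measures $\frac1{|F_n|}\sum_{g\in F_n}\delta_{gy}$. It is nonempty and compact, and its elements are invariant. The same notation applies to other alphabets, and so to pairs $(x,y)\in\{0,1\}^G\times\Lambda^G$.

Logarithms are natural. For an invariant measure $\mu$, let $H(\mu,K)$ be the Shannon entropy of $y|_K$ under $\mu$. The entropy of $\mu$ is $h(\mu)=\lim_nH(\mu,F_n)/|F_n|$ (the limit exists by \cite{CCK}). Let $\lambda$ be the uniform Bernoulli measure on $\Lambda^G$.

\begin{defn}
An element $y\in\Lambda^G$ is \emph{$\F$-normal} if $\M(y)=\{\lambda\}$. A symbolic element $x$ is \emph{$\F$-deterministic} if $h(\mu)=0$ for all $\mu\in\M(x)$. A set $A\subset G$ is \emph{$\F$-deterministic} if $\one_A\in\{0,1\}^G$ is.
\end{defn}

\subsection{Normality along a set}
Let $A\subset G$ satisfy $|F_n\cap A|\to\infty$. For finite $K$ put $A_K=\{g\in A:Kg\subset A\}$, and call $K$ \emph{visible} in $A$ if $\liminf_n|F_n\cap A_K|/|F_n\cap A|>0$. The three notions of normality along $A$ from \cite{BDV} are all expressed by the condition
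\begin{equation}\label{along}
\lim_{n\to\infty}\frac{|\{g\in F_n\cap S: gy\in[B]\}|}{|F_n\cap S|}=|\Lambda|^{-|K|}
\quad\text{for all }B\in\Lambda^K.
\end{equation}

\begin{defn}
An element $y\in\Lambda^G$ is
\begin{itemize}
\item \emph{simply $\F$-normal along $A$} if \eqref{along} holds for $S=A$ and $K=\{e\}$;
\item \emph{orbit-$\F$-normal along $A$} if \eqref{along} holds for $S=A$ and every finite $K$;
\item \emph{block-$\F$-normal along $A$} if \eqref{along} holds for $S=A_K$ and every $K$ visible in $A$.
\end{itemize}
The set $A$ \emph{preserves} one of these kinds of normality if every $\F$-normal element has the corresponding property along $A$.
\end{defn}

\section{Determinism = normality preservation}

\begin{thm}[{\cite[Theorem 5.1]{BDV}}]\label{main}
Let $\F$ be any F\o lner sequence in $G$ and let $A\subset G$ satisfy $|F_n\cap A|\to\infty$. Among the conditions
\begin{enumerate}
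\item $A$ is $\F$-deterministic and its lower $\F$-density is positive,
\item $A$ preserves orbit-$\F$-normality,
\item $A$ preserves block-$\F$-normality,
\item $A$ preserves simple $\F$-normality,
\item $A$ is $\F$-deterministic and its upper $\F$-density is positive,
\end{enumerate}
we have $(1)\Rightarrow(2)\Rightarrow(4)$, $(1)\Rightarrow(3)\Rightarrow(4)$ and $(4)\Rightarrow(5)$. In particular, all five are equivalent for sets of positive lower $\F$-density.
\end{thm}

Subsection \ref{sdis} contains the standard fact behind the implications from (1). Subsections \ref{scou}--\ref{sgro} contain three independent lemmas, which are combined in subsection \ref{sbias} to construct a biased normal element. The proof is concluded in subsection \ref{sproof}.

\subsection{Disjointness}\label{sdis}

\begin{lem}\label{disjoint}
Let $\xi$ be an invariant measure on $\{0,1\}^G\times\Lambda^G$ with marginals $\mu$ and $\lambda$. If $h(\mu)=0$, then $\xi=\mu\times\lambda$.
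\end{lem}

\begin{proof}
Let $(X,Y)$ have law $\xi$ and let $K$ be finite and nonempty. Take a maximal set $D\subset F_n$ for which the sets $Kg$, $g\in D$, are pairwise disjoint. By \eqref{overlap}, $|D|\ge|F_n|/|K|^2$. The blocks $Y|_{Kg}$, $g\in D$, are independent. So by invariance and subadditivity of conditional entropy, the mutual information of $X|_K$ and $Y|_K$ satisfies
\begin{align*}
|D|\,I(X|_K;Y|_K)&=\sum_{g\in D}\Bigl(H(Y|_{Kg})-H\bigl(Y|_{Kg}\bigm|X|_{Kg}\bigr)\Bigr)\\
&\le H(Y|_{KD})-H\bigl(Y|_{KD}\bigm|X|_{KF_n}\bigr)\le H(X|_{KF_n}).
\end{align*}
The last term is at most $H(\mu,F_n)+|KF_n\setminus F_n|\log2=o(|F_n|)$. Hence $X|_K$ and $Y|_K$ are independent for every $K$.
\end{proof}

\subsection{A coupling on a finite window}\label{scou}

\begin{lem}\label{coupling}
Let $W$ be a finite nonempty set, $X$ a random element of $\{0,1\}^W$, and $a\in\Lambda$. Then $X$ can be coupled with a uniformly distributed $Y\in\Lambda^W$ so that
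\[
\frac1{|W|}\sum_{w\in W}\E\Bigl[X_w\Bigl(\one_{\{Y_w=a\}}-\frac1{|\Lambda|}\Bigr)\Bigr]\ge\frac1{4|\Lambda|}\Bigl(\frac{H(X)}{|W|}\Bigr)^2.
\]
\end{lem}

\begin{proof}
Order $W$ arbitrarily and put $p_w=\E[X_w\mid X_v,\ v<w]$. Pick a symbol $b\ne a$ and let $\chi=\one_{\{a\}}-\one_{\{b\}}$. Given $X$, choose the symbols $Y_w$ independently, with
\[
\Prob(Y_w=s\mid X)=\frac{1+\chi(s)(X_w-p_w)}{|\Lambda|},\qquad s\in\Lambda.
\]
The variables $X_w-p_w$ are martingale differences. Integrating out the factors one by one, starting from the last, we get for every $B\in\Lambda^W$
\[
\Prob(Y=B)=|\Lambda|^{-|W|}\,\E\prod_{w\in W}\bigl(1+\chi(B(w))(X_w-p_w)\bigr)=|\Lambda|^{-|W|}.
\]
Thus $Y$ is uniform. Since $\E[X_w(X_w-p_w)]=\E[p_w(1-p_w)]$, the left side of the asserted inequality equals $V/|\Lambda|$, where $V=\frac1{|W|}\sum_w\E[p_w(1-p_w)]$. By concavity of the logarithm, whenever $p+q=1$ we have
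\[
-p\log p-q\log q\le2\log(\sqrt p+\sqrt q)=\log(1+2\sqrt{pq})\le2\sqrt{pq}.
\]
The chain rule and the Cauchy--Schwarz inequality now give $H(X)/|W|\le2\sqrt V$.
\end{proof}

\subsection{Penalties for non-normality}

\begin{lem}\label{penalty}
For every $\eps>0$ there are local functions $\theta_1,\theta_2,\ldots\ge0$ on $\Lambda^G$ such that $\sum_j\int\theta_j\,d\lambda\le\eps$, while $\sup_j\int\theta_j\,d\nu=\infty$ for every invariant measure $\nu\ne\lambda$.
\end{lem}

\begin{proof}
Let $f_1,f_2,\dots$ list the functions $\one_{[B]}-\lambda([B])$, each of them infinitely many times. If $f_j$ comes from $B\in\Lambda^K$, then $f_j(gy)$ and $f_j(g'y)$ are independent under $\lambda$ unless $Kg$ meets $Kg'$. So \eqref{overlap} gives $\int(\Av_Df_j)^2\,d\lambda\le|K|^2/|D|$ for finite nonempty $D$. Take $D_j$ so large that
\[
\theta_j=j\,|\Av_{D_j}f_j|
\]
has $\lambda$-integral at most $2^{-j}\eps$. For invariant $\nu$ we have $\int\theta_j\,d\nu\ge j\,|\int f_j\,d\nu|$, which is unbounded unless $\nu$ agrees with $\lambda$ on all cylinders.
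\end{proof}

\subsection{Ground states}\label{sgro}
Let $\varphi_1\le\varphi_2\le\cdots$ be local functions on $\{0,1\}^G\times\Lambda^G$. Choose finite sets $K_1\subset K_2\subset\cdots$ containing $e$ such that $\varphi_k$ depends only on the coordinates in $K_k$. For finite $F\subset G$ define the boundary term
\[
\beta_k(F)=2C_k\sum_{t\in K_k}|tF\triangle F|,\qquad\text{where }C_k=\max_{j\le k}\|\varphi_j\|_\infty.
\]
Note that $\beta_k(Fg)=\beta_k(F)$ for all $g\in G$, and that $\beta_k(F_n)=o(|F_n|)$ for fixed $k$. We will measure the energy at a site $g$ by $\varphi_{\ell(g)}$, where $\ell(g)$ tends to infinity very slowly.

\begin{lem}\label{ground}
Let $x\in\{0,1\}^G$, and let $T_1\subset T_2\subset\cdots$ be finite sets with union $G$. There exist $y\in\Lambda^G$ and a function $\ell:G\to\N$, taking each value only finitely many times, such that for all $k\in\N$, $F\subset T_k$ and $z\in\Lambda^G$,
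\begin{equation}\label{gs}
\sum_{g\in F}\varphi_{\ell(g)}(gx,gy)\le\sum_{g\in F}\varphi_k(gx,gz)+\beta_k(F).
\end{equation}
\end{lem}

\begin{proof}
Put $\ell(g)=\min\{i\in\N:K_{i+1}g\cap T_i\ne\emptyset\}$. By cancellativity each value is taken finitely many times, and by minimality
\begin{equation}\label{far}
\ell(g)>k\quad\Longrightarrow\quad K_{\ell(g)}g\cap T_k=\emptyset.
\end{equation}
The function $E_g(z)=\varphi_{\ell(g)}(gx,gz)$ depends only on the restriction of $z$ to $K_{\ell(g)}g$. Let $y_i$ minimize $\sum_{g\in T_i}E_g$ over $\Lambda^G$, and let $y$ be an accumulation point of $(y_i)$.

Fix $k$, $F\subset T_k$ and $z$, and consider the finite sets
\[
I=\{g:K_kg\subset F\}\ \subset\ F\ \subset\ J=\{g:K_kg\cap F\ne\emptyset\}.
\]
By \eqref{far}, we have $\ell(g)\le k$ for $g\in J$, and $E_g$ does not depend on the coordinates in $F$ for $g\notin J$. Take any $i$ with $J\subset T_i$, and let $y'$ agree with $z$ on $F$ and with $y_i$ elsewhere. The minimality of $y_i$ gives $\sum_{g\in J}E_g(y_i)\le\sum_{g\in J}E_g(y')$. All these terms are bounded in absolute value by $C_k$, and $E_g(y')=E_g(z)$ for $g\in I$. Therefore
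\[
\sum_{g\in F}E_g(y_i)\le\sum_{g\in F}E_g(y')+2C_k|J\setminus F|\le\sum_{g\in F}E_g(z)+2C_k|J\setminus I|.
\]
If $g\in J\setminus I$, then for some $t\in K_k$ exactly one of $g$ and $tg$ lies in $F$, and so $tg\in tF\triangle F$. Hence $2C_k|J\setminus I|\le\beta_k(F)$. Also $E_g(z)\le\varphi_k(gx,gz)$ for $g\in F$. Thus \eqref{gs} holds for $y_i$ for all large $i$, and by continuity it holds for $y$.
\end{proof}

\subsection{A biased normal element}\label{sbias}
Fix $a\in\Lambda$ and define the reward
\[
r(u,z)=u(e)\Bigl(\one_{[a]}(z)-\frac1{|\Lambda|}\Bigr),\qquad u\in\{0,1\}^G,\ z\in\Lambda^G.
\]
For $x=\one_A$, its average measures the excess of the symbol $a$ along $A$:
\begin{equation}\label{excess}
\Av_{F_n}r(x,y)=\frac1{|F_n|}\Bigl(|\{g\in F_n\cap A:y(g)=a\}|-\frac{|F_n\cap A|}{|\Lambda|}\Bigr).
\end{equation}

\begin{thm}\label{bias}
Let $x\in\{0,1\}^G$, $\mu\in\M(x)$ and $\eps>0$, and put $c=h(\mu)^2/(4|\Lambda|)$. There exists an $\F$-normal $y\in\Lambda^G$ with
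\[
\limsup_{n\to\infty}\Av_{F_n}r(x,y)\ge c-4\eps.
\]
In particular, $\F$-normal elements exist.
\end{thm}

\begin{proof}
Take the functions $\theta_j$ from Lemma \ref{penalty} and let
\[
\varphi_k(u,z)=\theta_1(z)+\dots+\theta_k(z)-r(u,z).
\]
This is a nondecreasing sequence of local functions, so the notation of subsection \ref{sgro} applies.

\smallskip\noindent\emph{The best energy on a window.}
For each $k$, let $W_k$ be a term of $\F$ so far out that
\[
\beta_k(W_k)\le\eps|W_k|\qquad\text{and}\qquad\frac1{4|\Lambda|}\Bigl(\frac{H(\mu,W_k)}{|W_k|}\Bigr)^2\ge c-\eps.
\]
The local function $m_k(u)=\min_{z}\Av_{W_k}\varphi_k(u,z)$ satisfies
\begin{equation}\label{mk}
m_k\le\eps\ \text{ everywhere},\qquad\int m_k\,d\mu\le2\eps-c.
\end{equation}
For the first bound, fix $u$ and integrate over $z$ with respect to $\lambda$. The penalties contribute at most $\eps$ and the reward contributes $0$. For the second, let $X$ have law $\mu$, couple $Y|_{W_k}$ with $X|_{W_k}$ by Lemma \ref{coupling}, and fill in the rest of $Y$ with independent uniform symbols. Then $Y$ has law $\lambda$, so the penalties again contribute at most $\eps$, and
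\[
\E\,m_k(X)\le\E\,\Av_{W_k}\varphi_k(X,Y)\le\eps-(c-\eps).
\]

\smallskip\noindent\emph{The choice of $y$.}
Since $\F$ is a F\o lner sequence and $\mu\in\M(x)$, we can choose integers $N_1<N_2<\cdots$ such that
\begin{gather}
|wF_n\triangle F_n|\le|F_n|/k\qquad\text{for all }w\in W_{k+1}\text{ and }n>N_k,\label{inv}\\
\Av_{F_{N_k}}m_k(x)\le3\eps-c.\label{sub}
\end{gather}
Take finite sets $T_1\subset T_2\subset\cdots$ with union $G$ such that $W_kF_n\subset T_k$ for all $n\le N_k$. Let $y$ and $\ell$ be given by Lemma \ref{ground}.

\smallskip\noindent\emph{Averaging over translates of the window.}
For $n>N_1$, define $k=k(n)$ by $N_{k-1}<n\le N_k$. For $g\in F_n$ apply \eqref{gs} to $F=W_kg\subset T_k$, choosing $z$ so that $gz$ attains the minimum defining $m_k(gx)$. We obtain
\begin{equation}\label{window}
\frac1{|W_k|}\sum_{w\in W_k}\varphi_{\ell(wg)}(wgx,wgy)\le m_k(gx)+\eps.
\end{equation}
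Now fix $j$. Since $\ell(s)\ge j$ for all but finitely many $s\in G$, the sum
\[
R_j=\sum_{s\in G}\bigl(\varphi_j(sx,sy)-\varphi_{\ell(s)}(sx,sy)\bigr)^+
\]
is finite. Average \eqref{window} over $g\in F_n$. As each map $g\mapsto wg$ is injective, we get
\[
\frac1{|W_k|}\sum_{w\in W_k}\Av_{wF_n}\varphi_j(x,y)\le\Av_{F_n}m_k(x)+\eps+\frac{R_j}{|F_n|}.
\]
By \eqref{inv}, the left side differs from $\Av_{F_n}\varphi_j(x,y)$ by at most $C_j/(k-1)$. Both $k(n)$ and $|F_n|$ tend to infinity, so for every fixed $j$,
\begin{equation}\label{key}
\Av_{F_n}\varphi_j(x,y)\le\Av_{F_n}m_{k(n)}(x)+\eps+o(1)\qquad(n\to\infty).
\end{equation}

\smallskip\noindent\emph{Normality and bias.}
Since $\theta_j\le\varphi_j+1$ and $m_k\le\eps$, inequality \eqref{key} shows that $\int\theta_j\,d\nu\le1+2\eps$ for every $j$ and every $\nu\in\M(y)$. By Lemma \ref{penalty}, $\M(y)=\{\lambda\}$, so $y$ is $\F$-normal. Since $-r\le\varphi_1$, inequality \eqref{key} for $j=1$ and $n=N_k$, together with \eqref{sub}, gives $\Av_{F_{N_k}}r(x,y)\ge c-4\eps-o(1)$.
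\end{proof}

\subsection{Conclusion of the proof}\label{sproof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $x=\one_A$.

\smallskip\noindent$(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$: Let $y$ be $\F$-normal, and let $S$ be either $A$ or $A_K$ with $K$ visible in $A$. In both cases $S$ has positive lower $\F$-density and equals $\{g:gx\in U\}$ for a cylinder $U$. By Lemma \ref{disjoint}, every measure in $\M(x,y)$ has the form $\mu\times\lambda$ with $\mu\in\M(x)$, and $\mu(U)>0$. So every accumulation point of the ratios in \eqref{along} equals $(\mu\times\lambda)(U\times[B])/\mu(U)=\lambda([B])$.

\smallskip\noindent$(2)\Rightarrow(4)$ and $(3)\Rightarrow(4)$: Take $K=\{e\}$, for which $A_K=A$.

\smallskip\noindent$(4)\Rightarrow(5)$: Suppose $A$ has upper $\F$-density zero. Take an $\F$-normal element, which exists by Theorem \ref{bias}, and replace all its symbols on $A$ by $a$. For finite $K$, at most $\sum_{t\in K}|tF_n\cap A|=o(|F_n|)$ elements $g\in F_n$ have $Kg\cap A\ne\emptyset$. So the new element is still $\F$-normal, but it is not simply $\F$-normal along $A$.

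Suppose next that $h(\mu)>0$ for some $\mu\in\M(x)$. Theorem \ref{bias} with $\eps<c/4$ gives an $\F$-normal $y$ for which \eqref{excess} does not tend to zero. Such a $y$ is not simply $\F$-normal along $A$. In either case (4) fails.
\end{proof}

\section{Determinism = subexponential complexity}

Let $x\in\Lambda^G$, let $0<\eps<1$ and let $K\subset G$ be finite. The \emph{$(\F,\eps)$-complexity} $\mathbf C_{x,\F,\eps}(K)$ of \cite{BDV} is the least size of a family $\B\subset\Lambda^K$ such that $\{g:(gx)|_K\in\B\}$ has lower $\F$-density at least $1-\eps$. Writing $[\B]$ for the union of the corresponding cylinders, this condition means that $\mu([\B])\ge1-\eps$ for all $\mu\in\M(x)$. A F\o lner sequence is \emph{centered} if all its terms contain $e$.

The following is the substantive part of \cite[Theorem 6.11]{BDV}. The remaining part, on strong determinism, is the standard formula for the topological entropy of a subshift.

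\begin{thm}\label{complexity}
An element $x\in\Lambda^G$ is $\F$-deterministic if and only if
\[
\log\mathbf C_{x,\F,\eps}(K_m)=o(|K_m|)
\]
for every $\eps\in(0,1)$ and every centered F\o lner sequence $(K_m)$.
\end{thm}

For $G=\N$ this is due to Weiss \cite[Lemma 8.9]{W2}, and a direct proof of that case is given in \cite[Appendix]{BD}. We use Shearer's inequality \cite{CGFS}, whose role in the entropy theory of amenable groups is developed in \cite{DFR}. It states that if $Z$ is a random element of $\Lambda^K$ and the sets $L_1,\dots,L_p\subset K$ (repetitions allowed) cover each point of $K$ exactly $d$ times, then $d\,H(Z)\le\sum_iH(Z|_{L_i})$.

\begin{proof}
Let $x$ be $\F$-deterministic and fix $0<\gamma<\eps$. For $\mu\in\M(x)$ choose a finite set $D$ with $H(\mu,D)<\gamma^2|D|$. If $q$ is a strictly positive probability vector on $\Lambda^D$, close enough to the law of $u|_D$ under $\mu$, then the nonnegative local function
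\[
f(u)=-\frac1{|D|}\log q(u|_D)
\]
satisfies $\int f\,d\mu<\gamma^2$. This is an open condition on $\mu$. By compactness, there are finitely many such pairs $(D_i,f_i)$, $1\le i\le s$, such that every $\mu\in\M(x)$ satisfies $\int f_i\,d\mu<\gamma^2$ for some $i$.

Write $K=K_m$ and $I_i=\{g:D_ig\subset K\}$. Then $|I_i|\le|K|$, and $|I_i|/|K|\to1$ as $m\to\infty$. The sum $S_i(u)=\sum_{g\in I_i}f_i(gu)$ depends only on $u|_K$, so we may define
\[
\B_i=\{B\in\Lambda^K:S_i(B)\le\gamma|K|\}.
\]
If $\int f_i\,d\mu<\gamma^2$, Markov's inequality gives $\mu([\B_i])\ge1-\gamma$. Hence $\mathbf C_{x,\F,\eps}(K)\le\sum_i|\B_i|$.

Let $Z$ be uniformly distributed on a nonempty $\B_i$. The sets $D_ig$, $g\in I_i$, cover each point of $K$ at most $|D_i|$ times. After adding $|D_i|(|K|-|I_i|)$ singletons, they cover each point exactly $|D_i|$ times. By Gibbs' inequality, $H(Z|_{D_ig})\le|D_i|\,\E f_i(gZ)$. So Shearer's inequality yields
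\[
\log|\B_i|=H(Z)\le\E S_i(Z)+(|K|-|I_i|)\log|\Lambda|\le\gamma|K|+o(|K|).
\]
Since $s$ does not depend on $m$ and $\gamma$ is arbitrarily small, $\log\mathbf C_{x,\F,\eps}(K_m)=o(|K_m|)$.

Conversely, let $\mu\in\M(x)$ and $K_m=F_m\cup\{e\}$, and let $\B$ realize $\mathbf C_{x,\F,\eps}(K_m)$. Conditioning on the event $[\B]$ and its complement, we get
\[
H(\mu,F_m)\le H(\mu,K_m)\le\log2+\log|\B|+\eps|K_m|\log|\Lambda|.
\]
If $\log|\B|=o(|K_m|)$, this gives $h(\mu)\le\eps\log|\Lambda|$. As $\eps$ is arbitrary, $h(\mu)=0$.
\end{proof}

\end{document}
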